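\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Fastest wave emission at spectral singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a wave can be amplified by a system that has no growing mode. The main example is a semi-infinite coupled resonator array with one gain resonator at its end. The known emission laws at spectral singularities are polynomial in time. We construct arrays with a purely real continuous spectrum and a spectral singularity of infinite order, at which the probability of every Gaussian wave packet obeys $\ln P(t)\sim 4\sqrt{at}$, and we derive the profile of the emitted wave. The constant $a$ can take any positive value below twice the gain rate. No faster law is possible: a Hamiltonian with total gain $\Gamma$, arbitrary loss, and no growing mode satisfies $P(t)\leqslant\Vert e^{2\Gamma tV}\Vert^{2}\leqslant I_{0}(\sqrt{8\Gamma t})^{2}$, where $V$ is the integration operator on the unit interval and $I_0$ is the modified Bessel function. The first bound is optimal at every time. It is approached both by the arrays at spectral singularities and by finite parity-time ($\mathcal{PT}$) symmetric arrays at exceptional points.
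\end{abstract}

\maketitle

\section{Introduction}

A non-Hermitian system can amplify a wave without bound even when its spectrum is real. In a discrete spectrum, this happens at exceptional points. In a continuous spectrum, it happens at spectral singularities, the real energies at which the scattering coefficients diverge~\cite{Ali}. A spectral singularity describes a laser at threshold, and its time reversal describes a coherent perfect absorber~\cite{CPA}.

Longhi showed that a spectral singularity can prevent the decay of a level coupled to a continuum~\cite{Longhi}. Wang, Jin, Zhang, and Song sent a Gaussian wave packet onto a gain resonator at a spectral singularity~\cite{Wang}. The emitted wave forms a platform with a height proportional to the packet width, so the probability $P(t)$ grows linearly. Joining the emitter to its lossy mirror image, they obtained a $\mathcal{PT}$-symmetric system with a $2\times2$ Jordan block and quadratic growth. Spectral singularities of higher order were designed later~\cite{ZK,Xu}, and Xu, Xie, and Jin found $P(t)\propto t^{2m-1}$ at order $m$~\cite{Xu}. To our knowledge, these are the fastest emission laws reported at spectral singularities.

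Several related facts are known in operator theory. Pavlov identified $e^{-c\sqrt{x}}$ as the critical decay of a complex potential for the finiteness of its discrete spectrum~\cite{Pavlov}, and Egorova and Golinskii proved the lattice version~\cite{EG}. Growth of the type $e^{c\sqrt{t}}$ is familiar for Volterra operators~\cite{GK} and for the inverse powers of contractions associated with singular inner functions~\cite{Atzmon,Ransford}. Arlinski\u{\i} and Tsekanovski\u{\i} solved the inverse problem for chains with one gain site and found the chain equivalent to the integration operator~\cite{AT}. That chain has no propagating band, because its couplings tend to zero.

In this paper, we show that wave emission into an asymptotically uniform lead can outgrow every power of time, using one gain resonator and Hermitian nearest-neighbor couplings. For every such array with a real spectrum, we obtain the exact value of $\lim t^{-1/2}\ln P(t)$. We then prove an upper limit on $P(t)$ that depends only on the total gain and holds for any geometry and any loss. The limit is optimal at each instant. Spectral singularities and exceptional points both approach it, which gives a quantitative link between the two.

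The model is introduced in Sec.~\ref{Model}, and the infinite-order spectral singularity is constructed in Sec.~\ref{SS}. Section~\ref{Emission} gives the emission laws, and Sec.~\ref{Limit} gives the upper limit. Finite $\mathcal{PT}$-symmetric arrays are treated in Sec.~\ref{PT} and a detuned gain in Sec.~\ref{Near}. Section~\ref{Summary} concludes the paper. The longer proofs are in the Appendices. Throughout, $f\sim g$ means $f/g\rightarrow1$, and $C$ and $c$ denote positive constants.

\section{Model}
\label{Model}

We consider resonators $n=0,1,2,\ldots$ with the Hamiltonian
\begin{eqnarray}
H&=&J+i\gamma|0\rangle\langle0|,\label{H}\\
J&=&-\sum_{n\geqslant1}\kappa_{n}\left(|n\rangle\langle n-1|+|n-1\rangle\langle n|\right).\notag
\end{eqnarray}
The gain $\gamma$ is positive, and the couplings $\kappa_n>0$ are bounded above and away from zero. The emitter of Ref.~\cite{Wang} has $\kappa_{1}=g$, $\kappa_{2}=\sqrt{2}\kappa$, and $\kappa_{n}=\kappa$ for $n\geqslant3$. For a normalized initial state, the probability $P(t)=\Vert e^{-iHt}\psi(0)\Vert^{2}$ satisfies
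\begin{equation}
dP/dt=2\gamma|\psi_{0}(t)|^{2}.\label{dP}
\end{equation}

We use the Laplace variable $s=-iE$. For $\mathrm{Re}\,s>0$, the response of the Hermitian chain is
\begin{eqnarray}
M(s)&=&\langle0|(s+iJ)^{-1}|0\rangle=\int\frac{d\rho(E)}{s+iE}\notag\\
&=&\cfrac{1}{s+\cfrac{\kappa_{1}^{2}}{s+\cfrac{\kappa_{2}^{2}}{s+\cdots}}},\label{M}
\end{eqnarray}
where $\rho$ is its spectral measure. The response of $H$ is $M/(1-\gamma M)$. Since $\mathrm{Im}\,H\geqslant0$, there is no spectrum below the real axis. There is no real eigenvalue either: by Eq.~(\ref{dP}) its eigenvector would vanish at $n=0$, and hence everywhere. The spectrum is therefore real exactly when $1-\gamma M$ has no zero in $\mathrm{Re}\,s>0$.

In that case, we define $F(s)$, with $F(\infty)=0$, by
\begin{equation}
e^{F}=\frac{1+\gamma M}{1-\gamma M},\qquad M=\frac{1}{\gamma}\tanh\frac{F}{2}.\label{F}
\end{equation}
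We have $\mathrm{Re}\,F>0$ because $\mathrm{Re}\,M>0$, and $F\sim2\gamma/s$ at infinity. Herglotz's theorem gives a positive measure $\mu$ such that
\begin{equation}
F(s)=\int\frac{d\mu(E)}{s+iE},\qquad\mu(\mathbb{R})=2\gamma.\label{mu}
\end{equation}
This is Liv\v{s}ic's representation of the characteristic function~\cite{AT}. The emission will be governed by the largest point mass of $\mu$,
\begin{equation}
a=\max_{E}\mu(\{E\}).\label{a}
\end{equation}

The array has a lead with coupling $\kappa$ when $\sum_{n}n|\kappa_{n}-\kappa|<\infty$. We then set
\begin{equation}
M_{0}(s)=\frac{2}{s+\sqrt{s^{2}+4\kappa^{2}}},\qquad\zeta=\kappa M_{0},
\end{equation}
so that $s=\kappa(\zeta^{-1}-\zeta)$ and $|\zeta|\leqslant1$. On the band $E=-2\kappa\cos k$, we have $\zeta=-ie^{ik}$. The stationary equation for $n\geqslant1$ has the outgoing Jost solution $i^{n}u_{n}$. Here $u_{n}\zeta^{-n}$ is continuous on $|\zeta|\leqslant1$ and tends to $1$ uniformly as $n\rightarrow\infty$~\cite{EG}. With $D=su_{0}+\kappa_{1}u_{1}$, the equation at $n=0$ gives
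\begin{equation}
M=\frac{u_{0}}{D},\qquad\langle n|(s+iH)^{-1}|0\rangle=\frac{i^{n}u_{n}}{D-\gamma u_{0}}.\label{Jost}
\end{equation}
On the band, the incoming solution is the complex conjugate of the outgoing one. Matching their sum at $n=0$ yields the reflection probability
\begin{equation}
R(E)=\left|\frac{D+\gamma u_{0}}{D-\gamma u_{0}}\right|^{2}=e^{2\,\mathrm{Re}\,F(-iE)}.\label{R}
\end{equation}
Thus the density of $\mu$ is $(2\pi)^{-1}\ln R$. A point mass of $\mu$ affects only the phase of the reflected wave.

\section{Spectral singularity}
\label{SS}

We now prescribe $F$ and recover the couplings from it. For
\begin{equation}
0<\gamma\leqslant\kappa,\qquad0<\beta<1,\qquad0\leqslant a<2\gamma,
\end{equation}
we choose
\begin{equation}
F(s)=\frac{a}{s}+(2\gamma-a)\,s^{-\beta}M_{0}(s)^{1-\beta}.\label{design}
\end{equation}
The second term is at most $2\gamma\kappa^{\beta-1}|s|^{-\beta}$ in modulus and contributes no point mass. The parameter $a$ thus agrees with Eq.~(\ref{a}). Expanding $\gamma^{-1}\tanh(F/2)$ in the continued fraction~(\ref{M}) determines the couplings one at a time. The first is given by
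\begin{equation}
\kappa_{1}^{2}=\frac{\gamma^{2}}{3}+(1-\beta)\Big(1-\frac{a}{2\gamma}\Big)\kappa^{2}.
\end{equation}
We prove in Appendix~\ref{AppA} that all the couplings are positive and that
\begin{equation}
|\kappa_{n}-\kappa|\leqslant C\exp(-cn^{\beta/2}).\label{decay}
\end{equation}
Because $F$ is finite in $\mathrm{Re}\,s>0$, the factor $1-\gamma M$ has no zero there. \emph{The spectrum of $H$ is the band $[-2\kappa,2\kappa]$, and there are no bound states.}

For $0<k<\pi/2$, Eq.~(\ref{R}) becomes
\begin{equation}
\ln R=2(2\gamma-a)\kappa^{\beta-1}|E|^{-\beta}\sin[(1-\beta)k],\label{lnR}
\end{equation}
and $R$ is even in $E$. At $k_{\mathrm{c}}=\pi/2$, the reflection diverges faster than any power of $1/|E|$, so the spectral singularity has infinite order. Replacing the gain by an equal loss turns $R$ into $1/R$. The lossy array is a perfect absorber whose reflection vanishes to all orders at $k_{\mathrm{c}}$.

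\section{Wave emission}
\label{Emission}

By a wave packet we mean a normalized state whose amplitudes decay faster than every exponential in $n$. This includes all Gaussian wave packets, with any center, width, and wave vector. The results of this section are proved in Appendix~\ref{AppB}.

\emph{For every array~(\ref{H}) with a real spectrum and every wave packet,}
\begin{equation}
\lim_{t\rightarrow\infty}\frac{\ln P(t)}{\sqrt{t}}=4\sqrt{a}.\label{law}
\end{equation}
The arrays~(\ref{design}) realize every $a$ in $(0,2\gamma)$. Their emission eventually exceeds that of any spectral singularity of finite order.

For the arrays~(\ref{design}) with $a=0$, the growth is slower but still faster than every power:
\begin{equation}
\ln P(t)\sim(1+\beta)\Big(\frac{2^{2+\beta}\gamma}{\beta^{\beta}\kappa^{1-\beta}}\Big)^{\frac{1}{1+\beta}}t^{\frac{\beta}{1+\beta}}.\label{law0}
\end{equation}
Hence $\ln P$ can grow with any exponent in $(0,1/2]$. By Eq.~(\ref{lnR}), the arrays with parameters $(\gamma,a)$ and $(\gamma-a/2,0)$ have the same $R(E)$. For $a>0$ their exponents differ, so the reflection probability does not determine the emission law.

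We can also give the profile that replaces the platform of Ref.~\cite{Wang}. Let $p_{n}$ be the polynomial defined by $p_{n}(H)|0\rangle=|n\rangle$, and put
\begin{equation}
\varphi(E)=\sum_{n}\psi_{n}(0)p_{n}(E).\label{phi}
\end{equation}
Consider an array~(\ref{design}) with $a>0$, and fix a speed $v<2\kappa$. Let $\tau=t-n/(2\kappa)$ be the retarded time, and let $y\sim\sqrt{a/\tau}$ solve $F'(y)=-\tau$. \emph{As $n,t\rightarrow\infty$ with $n\leqslant vt$,}
\begin{equation}
|\psi_{n}(t)|^{2}\sim\frac{|\varphi(iy)|^{2}}{8\pi\kappa\gamma F''(y)}\,e^{2[y\tau+F(y)]}.\label{profile}
\end{equation}
The exponent equals $4\sqrt{a\tau}+O(\tau^{\beta/2})$. The amplified wave therefore travels into the lead with velocity $2\kappa$. The initial state enters only through $|\varphi(iy)|^{2}$, which tends to
\begin{equation}
|\varphi(0)|^{2}=\frac{\gamma}{\kappa}\Big|\sum_{n}i^{n}u_{n}\psi_{n}(0)\Big|^{2},\label{phi0}
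\end{equation}
with $u_{n}$ taken at $s=0$. Far out in the lead $u_{n}\rightarrow1$. For a broad resonant Gaussian launched there, this factor is proportional to the width, as is the platform height in Ref.~\cite{Wang}.

The decay in Eq.~(\ref{decay}) is nearly the fastest that permits such growth. \emph{If the spectrum is real and $|\kappa_{n}-\kappa|\leqslant Ce^{-c\sqrt{n}}$, then $P(t)$ is bounded by a power of $t$ for every initial state.} In contrast, for any $p<1/2$, the choice $\beta>2p$ gives $|\kappa_{n}-\kappa|\leqslant Ce^{-n^{p}}$ with $a$ arbitrarily close to $2\gamma$. At Pavlov's exponent $1/2$, the maximal growth thus jumps from polynomial to $e^{c\sqrt{t}}$.

\section{Upper limit of the amplification}
\label{Limit}

We now ask whether more gain resonators, additional loss, or another geometry could do better. Let $H=H_{\mathrm{p}}+iG$ be any bounded Hamiltonian with $\mathrm{Im}\,H_{\mathrm{p}}\leqslant0$ and $G\geqslant0$. Suppose that the total gain $\Gamma=\mathrm{Tr}\,G$ is finite. For a network with Hermitian couplings, $\Gamma$ is the sum of the on-site gain rates. Let
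\begin{equation}
\Lambda=\max\{0,\,\sup\mathrm{Im}\,\sigma(H)\}
\end{equation}
be the growth rate of the spectrum $\sigma(H)$, and let $(Vf)(x)=\int_{0}^{x}f(x')dx'$ on $L^{2}(0,1)$. \emph{Then, for all $t\geqslant0$,}
\begin{equation}
\Vert e^{-iHt}\Vert\leqslant e^{\Lambda t}\,\Vert e^{2\Gamma tV}\Vert.\label{bound}
\end{equation}
The proof is in Appendix~\ref{AppC}. It uses a comparison of triangular matrices, in the spirit of Gil'~\cite{Gil} and of Davies and Simon~\cite{DS}.

From $\Vert V^{j}\Vert\leqslant1/j!$ and $\langle1|V^{j}|1\rangle=1/(j+1)!$, we have
\begin{equation}
I_{1}(2\sqrt{x})/\sqrt{x}\leqslant\Vert e^{xV}\Vert\leqslant I_{0}(2\sqrt{x}).
\end{equation}
Every system with $\Lambda=0$ therefore obeys
\begin{equation}
P(t)\leqslant I_{0}(\sqrt{8\Gamma t})^{2}\leqslant e^{4\sqrt{2\Gamma t}}.\label{Bessel}
\end{equation}
Comparison with Eq.~(\ref{law}) shows that neither the exponent $1/2$ nor the constant $4\sqrt{2\Gamma}$ can be lowered.

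The bound~(\ref{bound}) with $\Lambda=0$ is also optimal at finite times. Let $H_{V}$ be the chain~(\ref{H}) with the decaying couplings~\cite{AT}
\begin{equation}
\kappa_{n}^{V}=\gamma/\sqrt{4n^{2}-1}.\label{kV}
\end{equation}
In the basis $i^{n}|n\rangle$, the matrix of $-iH_{V}$ is that of $2\gamma V$ in the normalized Legendre polynomials on $[0,1]$. Its response is $\langle1|(s-2\gamma V)^{-1}|1\rangle=(e^{2\gamma/s}-1)/(2\gamma)$, so its $F$ is $2\gamma/s$.

This is the limit of Eq.~(\ref{design}) as $a\rightarrow2\gamma$. The measures $\rho$ are supported in a fixed interval, so their moments converge, and $\kappa_{n}\rightarrow\kappa_{n}^{V}$ for each $n$. As $\kappa_{n}\leqslant2\kappa$, the Hamiltonians and their propagators converge strongly. The norm cannot increase in a strong limit, and Eq.~(\ref{bound}) supplies the opposite inequality. Hence
\begin{equation}
\lim_{a\rightarrow2\gamma}\Vert e^{-iHt}\Vert=\Vert e^{2\gamma tV}\Vert\qquad(t\geqslant0).\label{sharp1}
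\end{equation}

\section{$\mathcal{PT}$-symmetric system with gain and loss}
\label{PT}

The finite system of Ref.~\cite{Wang} has a $2\times2$ Jordan block, together with bound states of complex energy that must be omitted to see the quadratic growth. We consider instead an array of $N\geqslant2$ resonators,
\begin{eqnarray}
H_{N}&=&-\sum_{n=1}^{N-1}\kappa_{n}\left(|n\rangle\langle n-1|+\mathrm{H.c.}\right)\notag\\
&&+i\gamma|0\rangle\langle0|-i\gamma|N-1\rangle\langle N-1|,
\end{eqnarray}
with
\begin{equation}
\kappa_{n}=\frac{\gamma\sin\frac{\pi}{2N}}{\sqrt{\sin\frac{(2n-1)\pi}{2N}\sin\frac{(2n+1)\pi}{2N}}}.\label{kN}
\end{equation}
It is $\mathcal{PT}$ symmetric because $\kappa_{n}=\kappa_{N-n}$. These are the couplings of the Butterworth filter~\cite{MYJ}. When both end resonators decay into ports at the rate $\gamma$, that filter has the transmission probability
\begin{equation}
T=\frac{E_{N}^{2N}}{E^{2N}+E_{N}^{2N}},\qquad E_{N}=2\gamma\sin\frac{\pi}{2N}.
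\end{equation}

The filter Hamiltonian is $H_{-}=H_{N}-2i\gamma|0\rangle\langle0|$. Since $T$ is a constant divided by $|\det(E-H_{-})|^{2}$, this squared modulus equals $E^{2N}+E_{N}^{2N}$. The reflection amplitude of the filter is
\begin{equation}
r=1-2i\gamma\langle0|(E-H_{-})^{-1}|0\rangle=\frac{\det(E-H_{N})}{\det(E-H_{-})}.
\end{equation}
From $|r|^{2}=1-T$ for real $E$, we obtain $\det(E-H_{N})=E^{N}$. A tridiagonal matrix with nonzero couplings has only one eigenvector per eigenvalue. Thus $H_{N}$ is a single $N\times N$ Jordan block at zero energy. There is no complex eigenvalue, and the largest probability grows as $t^{2N-2}$.

The couplings~(\ref{kN}) are at most $\gamma$ and tend to $\kappa_{n}^{V}$ as $N\rightarrow\infty$, while the loss moves to infinity. Extended by zero, $H_{N}$ converges strongly to $H_{V}$. The argument for Eq.~(\ref{sharp1}) then gives
\begin{equation}
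\lim_{N\rightarrow\infty}\Vert e^{-iH_{N}t}\Vert=\Vert e^{2\gamma tV}\Vert\qquad(t\geqslant0).\label{sharp2}
\end{equation}
At a given gain and a given time, spectral singularities and exceptional points therefore offer exactly the same optimal amplification.

\section{Near the spectral singularities}
\label{Near}

The upper limit also controls the response to perturbations. For $\Lambda=0$ and $\mathrm{Im}\,E=y>0$, the Laplace transform of $I_{0}(\sqrt{8\Gamma t})$ gives
\begin{equation}
\Vert(H-E)^{-1}\Vert\leqslant y^{-1}e^{2\Gamma/y}.
\end{equation}
A perturbation of norm $\epsilon$ can create spectrum at $E$ only if $\epsilon e^{2\Gamma/y}\geqslant y$. As $\epsilon\rightarrow0$, the perturbed growth rate is therefore at most $[2\Gamma+o(1)]/\ln(1/\epsilon)$.

The arrays~(\ref{design}) with $a>0$ come arbitrarily close to this limit. Change the gain to $\gamma(1+\delta)$ with the couplings fixed. By Eq.~(\ref{F}), the growing modes solve
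\begin{equation}
e^{F(s)}=(2+\delta)/\delta.
\end{equation}
Put $L=\ln|(2+\delta)/\delta|$. Since $F=a/s+O(|s|^{-\beta})$, every solution satisfies $L\leqslant a/y+Cy^{-\beta}$ with $y=\mathrm{Re}\,s$. Conversely, fix $0<\eta<1$ and apply Rouch\'e's theorem in the variable $1/s$ on the disk $|a/s-L|\leqslant\eta L$. For large $L$, the disk contains a solution of $F=L$ and a solution of $F=L+i\pi$. Hence, for either sign of $\delta$,
\begin{equation}
\Lambda\sim\frac{a}{\ln(1/|\delta|)}\qquad(\delta\rightarrow0).\label{sens}
\end{equation}
A spectral singularity of order $m$ responds as $|\delta|^{1/m}$, so Eq.~(\ref{sens}) exceeds every finite-order sensitivity. It also shows that the law~(\ref{law}) requires fine tuning: an arbitrarily small error in the gain eventually leads to exponential growth.

\section{Conclusion}
\label{Summary}

We have found the fastest amplification that a finite total gain can produce without a growing mode. The norm of the propagator is bounded by that of $e^{2\Gamma tV}$, whatever the couplings and losses. A resonator array with one gain site can approach this bound at a spectral singularity of infinite order. The linear and polynomial emission laws are then replaced by $\ln P\sim4\sqrt{at}$, where $a$ is a point mass that does not appear in the reflection probability. This behavior is compatible with couplings that converge as $e^{-n^{p}}$ for every $p<1/2$, but not for $p=1/2$. Finite $\mathcal{PT}$-symmetric arrays at exceptional points of increasing order approach the same bound. All the results concern the linear equations; gain saturation is not included.

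\appendix

\section{Couplings of the array}
\label{AppA}

\emph{Existence.} Both $1/s$ and $M_{0}$ have positive real parts in $\mathrm{Re}\,s>0$. So do their weighted geometric mean, the function $F$ in Eq.~(\ref{design}), and $M=\gamma^{-1}\tanh(F/2)$. Moreover, $M$ is real for $s>0$ and $sM\rightarrow1$ at infinity. By Herglotz's theorem, $M$ has the integral form in Eq.~(\ref{M}) with an even probability measure $\rho$.

The function $M$ extends continuously to the imaginary axis, as three cases show. Near $s=0$, the second term of $F$ has an argument of at most $\beta\pi/2+o(1)$ in modulus. Hence $\mathrm{Re}\,F\geqslant c|s|^{-\beta}$ and $M\rightarrow1/\gamma$. At the other interior points of the band, $\mathrm{Re}\,F>0$. For real $|E|\geqslant2\kappa$, $F$ is imaginary and $|F|\leqslant2\gamma/\kappa<\pi$.

It follows that $\rho$ is absolutely continuous and supported on the band. The recurrence coefficients of its orthonormal polynomials define $J$, with $\kappa_{n}>0$ and a vanishing diagonal. The density of $\rho$ is
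\begin{equation}
\frac{d\rho}{dE}=\frac{\sin k}{\pi\gamma}\,w(k),\qquad w(k)=\frac{\mathrm{Re}\tanh(F/2)}{\sin k}.\label{w}
\end{equation}

\emph{Smoothness of $w$.} In terms of $\zeta=-ie^{ik}$,
\begin{equation}
F=\frac{a}{\kappa}\frac{\zeta}{1-\zeta^{2}}+\frac{2\gamma-a}{\kappa}\frac{\zeta}{(1-\zeta^{2})^{\beta}}.
\end{equation}
This function is odd in $\zeta$, real for $-1<\zeta<1$, and analytic on the unit circle except at $\zeta=\pm1$. Equation~(\ref{w}) thus defines an even, $\pi$-periodic function $w$. For $|k|<\pi/2$,
\begin{eqnarray}
\mathrm{Re}\,F&=&\frac{2\gamma-a}{\kappa}\,\frac{\sin[(1-\beta)k]}{(2\cos k)^{\beta}},\label{ReF}\\
\mathrm{Re}\tanh\frac{F}{2}&=&\frac{\sinh(\mathrm{Re}\,F)}{\cosh(\mathrm{Re}\,F)+\cos(\mathrm{Im}\,F)}.
\end{eqnarray}
The last denominator is positive, including at $k=0$, where $|F|<\pi$. The zero of $\mathrm{Re}\,F$ at $k=0$ is simple. Hence $w$ is real analytic and strictly positive on $|k|<\pi/2$.

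Near the singular point, put $\theta=k-\pi/2$ and write
\begin{equation}
w\sin k=1-2\,\mathrm{Re}\,(e^{F}+1)^{-1}.
\end{equation}
For small real $\theta\neq0$, Eq.~(\ref{ReF}) gives $\mathrm{Re}\,F\geqslant2c|\theta|^{-\beta}$. On the complex disk of radius $\eta|\theta|^{2-\beta}$ about $\theta$, we have $|dF/d\theta|\leqslant C|\theta|^{-2}$. For a small fixed $\eta$, the inequality $\mathrm{Re}\,F\geqslant c|\theta|^{-\beta}$ therefore holds on the whole disk. Cauchy's estimate yields
\begin{equation}
\Big|\frac{d^{j}}{d\theta^{j}}\frac{1}{e^{F}+1}\Big|\leqslant\frac{2\,j!\,e^{-c|\theta|^{-\beta}}}{(\eta|\theta|^{2-\beta})^{j}}\leqslant C^{j+1}(j!)^{2/\beta}.
\end{equation}
The middle expression tends to zero as $\theta\rightarrow0$. Thus $w$ is smooth and positive on the whole circle, with $|w^{(j)}|\leqslant C^{j+1}(j!)^{2/\beta}$. Its $l$th Fourier coefficient is at most $C^{j+1}(j!)^{2/\beta}|l|^{-j}$ for every $j$. Optimizing over $j$ gives the bound $C\exp(-c|l|^{\beta/2})$.

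\emph{Decay of the couplings.} We use two standard results on the Verblunsky coefficients $\alpha_{l}$ of the measure $w(k)dk$~\cite{Simon}.

(i) Baxter's theorem (Sec.~5.2 of Ref.~\cite{Simon}): if $w$ is continuous and positive, and its Fourier coefficients are absolutely summable with the weight $\exp(c|l|^{p})$, $0<p<1$, then so are the $\alpha_{l}$.

(ii) The Geronimus relations of the second kind (Sec.~13.2 of Ref.~\cite{Simon}): for even $w$, the measure proportional to $\sqrt{4\kappa^{2}-E^{2}}\,w(k)dE$ has the recurrence coefficients
\begin{equation}
\kappa_{n}^{2}=\kappa^{2}(1+\alpha_{2n-1})(1-\alpha_{2n}^{2})(1-\alpha_{2n+1}).
\end{equation}

With $p=\beta/2$ and a smaller $c$, these results give Eq.~(\ref{decay}).

\section{Dynamics at the spectral singularity}
\label{AppB}

\subsection{Total probability}

Let $\hat{\psi}_{0}(s)$ be the Laplace transform of $\psi_{0}(t)$. For $y>0$, define
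\begin{equation}
Z(y)=\int_{0}^{\infty}e^{-2yt}dP=2\gamma\int_{0}^{\infty}e^{-2yt}|\psi_{0}|^{2}dt.
\end{equation}
Since $P$ is nondecreasing, $P(t)\leqslant1+e^{2yt}Z(y)$.

The resolvent identity gives
\begin{equation}
\hat{\psi}_{0}(s)=\frac{\langle0|(s+iJ)^{-1}|\psi(0)\rangle}{1-\gamma M(s)}.
\end{equation}
The numerator is the Laplace transform of a function bounded by $1$. By Plancherel's theorem,
\begin{equation}
Z(y)\leqslant\frac{\gamma}{y}\sup_{\mathrm{Re}\,s=y}|1-\gamma M|^{-2}\leqslant\frac{\gamma}{y}e^{2\Phi(y)}.\label{Zup}
\end{equation}
Here $\Phi(y)=\sup_{\mathrm{Re}\,s=y}\mathrm{Re}\,F$, and we used $(1-\gamma M)^{-1}=(1+e^{F})/2$. Equation~(\ref{mu}) implies
\begin{equation}
a\leqslant y\Phi(y)\leqslant\sup_{E}\mu([E-\sqrt{y},E+\sqrt{y}])+2\gamma y,
\end{equation}
so $y\Phi(y)\rightarrow a$ as $y\rightarrow0$.

For the lower bound, note that the three-term recurrence gives $|p_{n}(E)|\leqslant C^{n}$ on every bounded set of complex $E$. The function $\varphi$ in Eq.~(\ref{phi}) is therefore entire, and $\varphi(H)|0\rangle=\psi(0)$. In particular, $\varphi$ is not identically zero. We obtain
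\begin{equation}
\hat{\psi}_{0}(s)=\varphi(is)\frac{e^{F(s)}-1}{2\gamma}+q(s),\label{split}
\end{equation}
where $q(s)=\langle0|[\varphi(H)-\varphi(is)](s+iH)^{-1}|0\rangle$ is entire.

Take $s_{y}=y+y^{2}-iE_{0}$ with $E_{0}$ real. The Cauchy--Schwarz inequality gives $|\hat{\psi}_{0}(s_{y})|^{2}\leqslant Z(y)/(4\gamma y^{2})$. Also, $|\varphi(is_{y})|\geqslant cy^{m}$ for some $m$, because the zeros of $\varphi$ have finite order. Whenever $\mathrm{Re}\,F(s_{y})/\ln(1/y)\rightarrow\infty$, Eq.~(\ref{split}) yields
\begin{equation}
\ln Z(y)\geqslant2\,\mathrm{Re}\,F(s_{y})-O(\ln(1/y)).\label{Zlow}
\end{equation}

We now apply Kohlbecker's Tauberian theorem~\cite{Kohlbecker}. It states that if $P$ is nondecreasing and $\ln\int_{0}^{\infty}e^{-xt}dP\sim Bx^{-b}$ as $x\rightarrow0^{+}$, with $B,b>0$, then
\begin{equation}
\ln P(t)\sim(1+b)(B/b^{b})^{1/(1+b)}\,t^{b/(1+b)}.
\end{equation}

If $a>0$, let $E_{0}$ be the position of the largest point mass. Then $\mathrm{Re}\,F(s_{y})\geqslant a/(y+y^{2})$, and Eqs.~(\ref{Zup}) and~(\ref{Zlow}) give $\ln Z\sim2a/y$. With $x=2y$, we have $b=1$ and $B=4a$, which proves Eq.~(\ref{law}). If $a=0$, Eq.~(\ref{Zup}) with $y=\eta/\sqrt{t}$ gives $\limsup t^{-1/2}\ln P\leqslant2\eta$ for every $\eta>0$. Since $P\geqslant1$, Eq.~(\ref{law}) holds again.

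For the arrays~(\ref{design}) with $a=0$, we have $\Phi(y)\leqslant2\gamma\kappa^{\beta-1}y^{-\beta}$, and $F(y)$ is asymptotic to this bound. Taking $E_{0}=0$ gives $b=\beta$ and $B=2^{2+\beta}\gamma\kappa^{\beta-1}$, which proves Eq.~(\ref{law0}).

\subsection{Rapidly converging couplings}

Suppose that $|\kappa_{n}-\kappa|\leqslant Ce^{-c\sqrt{n}}$. Let $\Delta_{H}(\zeta)$ and $\Delta_{J}(\zeta)$ be the perturbation determinants of $H$ and $J$ relative to the uniform chain, so that $1-\gamma M=\Delta_{H}/\Delta_{J}$. Under this decay condition, the determinants are infinitely differentiable on $|\zeta|\leqslant1$ and have no zero of infinite order there (Secs.~2 and~3 of Ref.~\cite{EG}).

By Taylor's formula, $\Delta_{H}$ has finitely many zeros $\zeta_{j}$, and $|\Delta_{H}|\geqslant c|\zeta-\zeta_{j}|^{m}$ near each of them for some $m$. The spectrum is real, so all these zeros correspond to $\mathrm{Re}\,s=0$. Near $\zeta_{j}$ we thus have $y=\mathrm{Re}\,s\leqslant C|\zeta-\zeta_{j}|$. As $\Delta_{J}$ is bounded, $|1-\gamma M|^{-1}\leqslant Cy^{-m}$ for $0<y\leqslant1$. Equation~(\ref{Zup}) with $y=1/t$ gives $P(t)=O(t^{2m+1})$.

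\subsection{Profile of the emitted wave}

For the arrays~(\ref{design}), $D$ does not vanish in $\mathrm{Re}\,s\geqslant0$. Indeed, $M$ is bounded, so $D=0$ would give $u_{0}=MD=0$, then $u_{1}=0$, and finally $u_{n}\equiv0$.

At $s=0$, the recurrence reads $\kappa_{n}u_{n-1}=\kappa_{n+1}u_{n+1}$. The product $\kappa_{n+1}u_{n}u_{n+1}$ is then independent of $n$ and equals $\kappa$. Together with $M(0)=1/\gamma$, this gives $D(0)^{2}=\kappa\gamma$ and $u_{0}^{2}=\kappa/\gamma$. Since $D=\gamma u_0$ there, $p_{n}(0)=i^{n}u_{n}/u_{0}$, and Eq.~(\ref{phi0}) follows.

We write
\begin{equation}
\psi_{n}(t)=\frac{1}{2\pi i}\oint e^{st}\varphi(is)\langle n|(s+iH)^{-1}|0\rangle\,ds,
\end{equation}
along the boundary of the region $|s|<2\Vert H\Vert$, $\mathrm{Re}\,s<y$. On the circular part, the Neumann series starts at order $n$ and bounds the matrix element by $C2^{-n}$. That part contributes $O(e^{yt}2^{-n})=O(e^{y\tau})$.

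On the segment $s=y+i\omega$, Eq.~(\ref{Jost}) expresses the matrix element as $i^{n}u_{n}(1+e^{F})/(2D)$. The identity
\begin{equation}
|\zeta|^{-1}+|\zeta|=\frac{|s-2i\kappa|+|s+2i\kappa|}{2\kappa}
\end{equation}
shows that $|\zeta(s)|\leqslant\zeta(y)$. Applying this to the second term of Eq.~(\ref{design}), we get
\begin{equation}
\mathrm{Re}\,F(y+i\omega)\leqslant F(y)-\frac{a\omega^{2}}{y(y^{2}+\omega^{2})}.
\end{equation}
Moreover, $\ln\zeta=-s/(2\kappa)+O(s^{3})$, and $ny^{3}\rightarrow0$ because $n\leqslant vt$. The range $|\omega|>y^{7/5}$ therefore contributes at most $C\exp[y\tau+F(y)-ay^{-1/5}/2]$.

In the range $|\omega|\leqslant y^{7/5}$, we have uniformly
\begin{equation}
e^{st}u_{n}\sim e^{s\tau},\quad D\rightarrow D(0),\quad\varphi(is)\sim\varphi(iy).
\end{equation}
Since $F'(y)=-\tau$, $F''\sim2a/y^{3}$, and $F'''=O(y^{-4})$,
\begin{equation}
s\tau+F(s)=y\tau+F(y)-\tfrac{1}{2}F''(y)\omega^{2}+O(y^{1/5}).
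\end{equation}
The Gaussian integral gives
\begin{equation}
\psi_{n}(t)\sim\frac{i^{n}\varphi(iy)\,e^{y\tau+F(y)}}{2D(0)\sqrt{2\pi F''(y)}}.
\end{equation}
The prefactor is bounded below by a power of $y$, so the other two contributions are negligible. This proves Eq.~(\ref{profile}).

\section{Proof of the upper limit}
\label{AppC}

We may assume $\Gamma>0$. The proof has three steps.

\emph{Finite systems without loss.} Let $H=A+iG$ be a matrix with $A$ Hermitian. Choose an orthonormal basis in which $H$ is lower triangular, and put $g_{j}=G_{jj}$. The diagonal entries of $H$ are its eigenvalues, so $0\leqslant g_{j}\leqslant\Lambda$, while $\sum_{j}g_{j}=\Gamma$. For $j>l$, the relation $H-H^{\dag}=2iG$ and the positivity of $G$ give
\begin{equation}
|H_{jl}|=2|G_{jl}|\leqslant2\sqrt{g_{j}g_{l}}.
\end{equation}
Let $Q_{jl}=2\sqrt{g_{j}g_{l}}$ for $j>l$, and $Q_{jl}=0$ otherwise. Expand $e^{-iHt}$ in the Dyson series about the diagonal part of $H$. Entry by entry, the term of order $r$ is bounded in modulus by $e^{\Lambda t}(tQ)^{r}/r!$. Hence $\Vert e^{-iHt}\Vert\leqslant e^{\Lambda t}\Vert e^{tQ}\Vert$.

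Indices with $g_{j}=0$ decouple in $Q$ and can be dropped, as $\Vert e^{2\Gamma tV}\Vert\geqslant1$. Divide $[0,1]$ into consecutive intervals of lengths $g_{j}/\Gamma$, and let $\chi_{j}$ be their normalized indicator functions. The operator $\tilde{Q}=\sum Q_{jl}|\chi_{j}\rangle\langle\chi_{l}|$ has the kernel $2\Gamma$ when $x$ lies in a later interval than $x'$, and $0$ otherwise. This kernel lies between zero and the kernel of $2\Gamma V$. Therefore $|e^{t\tilde{Q}}f|\leqslant e^{2\Gamma tV}|f|$ pointwise. It follows that $\Vert e^{tQ}\Vert\leqslant\Vert e^{2\Gamma tV}\Vert$, which proves Eq.~(\ref{bound}) in this case. The same pointwise comparison shows that $\Vert e^{xV}\Vert$ increases with $x\geqslant0$.

\emph{Infinite systems without loss.} Let $H=A+iG$ with $A$ self-adjoint and possibly unbounded. Put $A_{r}=\lfloor rA\rfloor/r$. Let $G_{r}$ be obtained by keeping the $r$ largest eigenvalues of $G$ and then compressing to the spectral subspace of $A$ for $[-r,r)$. Then $G_{r}\geqslant0$ and $\mathrm{Tr}\,G_{r}\leqslant\Gamma$, and $K_{r}=A_{r}+iG_{r}$ satisfies $\Vert K_{r}-H\Vert\rightarrow0$.

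The range of $G_{r}$ is finite dimensional and has components in only finitely many eigenspaces of $A_{r}$. These components span a finite-dimensional subspace that reduces $K_{r}$. On its orthogonal complement, $K_{r}$ is self-adjoint.

For $\eta>0$, the resolvent of $H$ is uniformly bounded on $\mathrm{Im}\,E\geqslant\Lambda+\eta$. Indeed, it is continuous there, and $\Vert G(A-E)^{-1}\Vert\rightarrow0$ as $|E|\rightarrow\infty$ in this half-plane because $G$ is compact. For large $r$, the operator $K_{r}$ thus has no spectrum in this half-plane. The first step gives
\begin{equation}
\Vert e^{-iK_{r}t}\Vert\leqslant e^{(\Lambda+\eta)t}\Vert e^{2\Gamma tV}\Vert.
\end{equation}
Letting $r\rightarrow\infty$ and then $\eta\rightarrow0$ proves Eq.~(\ref{bound}).

\emph{Systems with loss.} The operators $e^{-iH_{\mathrm{p}}t}$ form a contraction semigroup. By the Sz.-Nagy dilation theorem~\cite{NF}, there is a self-adjoint $A$ on a larger space such that $e^{-iH_{\mathrm{p}}t}=\Pi e^{-iAt}\Pi$ for $t\geqslant0$, where $\Pi$ projects onto the original space. Extend $G$ by zero. Since $G=\Pi G\Pi$, the Dyson series in $G$ gives
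\begin{equation}
e^{-iHt}=\Pi e^{-i(A+iG)t}\Pi.
\end{equation}
For $\mathrm{Im}\,E>0$, we also have $\Pi(A-E)^{-1}\Pi=(H_{\mathrm{p}}-E)^{-1}$. Each of $H-E$ and $A+iG-E$ is thus invertible exactly when $1+iG^{1/2}(H_{\mathrm{p}}-E)^{-1}G^{1/2}$ is invertible. The two Hamiltonians have the same $\Lambda$ and the same $\Gamma$, and the second step completes the proof.

\end{document}
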